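\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{The super-Hamiltonian structures of super-AKNS hierarchies\\
and a converse of the supertrace identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the super-AKNS hierarchy of a finite-dimensional Lie superalgebra
without assuming an invariant form. Under a mild nondegeneracy condition, we
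determine all Noether, inverse Noether and recursion operators of every flow of
order at least two, in a class containing the local, weakly nonlocal and
iterated integro-differential operators. It follows that the hierarchy has a
nondegenerate super-Hamiltonian structure if and only if the superalgebra has a
nondegenerate invariant form. For the basic classical superalgebras,
$\mathfrak{psq}(n)$ and $H(n)$, the local structure is unique up to a scalar.
For $\mathfrak{spe}(n)$, $W(n)$, $S(n)$ and $\widetilde S(n)$ with $n\ge3$, the
hierarchy has a Lax pair and a recursion operator, but no Hamiltonian or
symplectic structure in this class. We also prove that a non-isospectral flow
with $\lambda_t$ of degree at least two in $\lambda$ has no local Hamiltonian
structure, even one depending on $t$ and polynomially on $x$.
\end{abstract}

\section{Introduction}\label{sec1}

A spectral problem with values in a Lie superalgebra generates a hierarchy of
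evolution equations through its compatibility conditions. Whether these
equations are Hamiltonian, and for which operators, is a separate question. It
is usually approached by exhibiting one operator.

G.~Z. Tu obtained Hamiltonians from the trace identity \cite{Tu}, and W.~X. Ma,
J.~S. He and Z.~Y. Qin extended this identity to Lie superalgebras \cite{MHQ}.
They applied it to the super-AKNS hierarchy, which goes back to M.~G\"urses and
\"O.~O\u{g}uz \cite{GO}. For Lie algebras, general AKNS hierarchies are due to
V.~G. Drinfeld and V.~V. Sokolov \cite{DS} and to A.~P. Fordy and P.~P. Kulish
\cite{FK}. Their nonlocal Hamiltonian operators were studied in \cite{MaN,DKV},
and Drinfeld--Sokolov hierarchies of superalgebras in \cite{Suh}. Y.~Bi,
B.~Yuan, Y.~Ruan and T.~Zhang constructed non-isospectral hierarchies on
$\mathfrak{osp}(1|6)$ and asked for a general relation between Lie
superalgebras and super-integrability \cite{BYRZ}. They later treated a color
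Lie algebra \cite{YBRZ}. The closest earlier work is that of T.~Zhang
\cite{Zh}, who builds commuting Hamiltonian flows from homogeneous invariant
forms on color Lie algebras. He also shows that a translation of the spectral
parameter is Hamiltonian for the fixed first Poisson operator, while a dilation
is not.

The scheme in \cite{Tu,MHQ,BYRZ,Zh} starts from
\begin{equation}\label{lax}
\phi_x=U\phi,\qquad \phi_t=B\phi,\qquad U=\lambda\Lambda+u .
\end{equation}
One solves the stationary equation $V_x=[U,V]$, takes for $B$ the polynomial
part of $\lambda^nV$, and uses an invariant form to turn the coefficients of $V$
into variational derivatives. This gives a sufficient condition for a
Hamiltonian structure. It does not tell us whether the form is necessary,
whether other structures exist, or whether a different operator could make a
non-isospectral flow Hamiltonian.

In this paper we answer these three questions. Section~\ref{sec2} recalls the
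hierarchy, for which no form is needed. The main result, Theorem~\ref{main} in
Section~\ref{sec3}, shows that every operator preserved by one flow of order at
least two is built from a single recursion operator and homomorphisms between
the adjoint and coadjoint modules. Section~\ref{sec4} deduces a converse of the
supertrace identity and settles the problem for every simple Lie superalgebra.
Section~\ref{sec5} treats non-isospectral flows. It shows in particular that the
Hamiltonian form stated in \cite{BYRZ} holds exactly when $\lambda_t$ is
independent of $\lambda$.

The proof draws on three known ideas: squared eigenfunctions \cite{AKNS},
perturbation series of exponential solutions \cite{Ro}, and the analysis of
resonances in a symbolic representation \cite{ZS,MiN}. The new step is to recover
a homomorphism of modules from two residues of such a series.

\section{The super-integrable hierarchy of a Lie superalgebra in
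$(1+1)$ dimensions}\label{sec2}

Let $\g\ne0$ be a finite-dimensional complex Lie superalgebra, and let $\Lambda$
be an even diagonalizable derivation of $\g$. We regard $\Lambda$ as an element
of $\C\Lambda\ltimes\g$, so that $[\Lambda,a]=\Lambda a$. A \emph{module} is a
module over this algebra. We use only three modules: $\g$, its dual $\g^*$, and
the dual with reversed parity $\Pi\g^*$. Either of the last two is denoted by
$\g^\vee$, and $\Hom(E,F)$ is the space of even module homomorphisms.

For a module $E$, let $E_\alpha$ be the eigenspace of $\Lambda$ with eigenvalue
$\alpha$, and put $E_\times=\bigoplus_{\alpha\ne0}E_\alpha$. The projections onto
$E_0$ and $E_\times$ are $\pi_0$ and $\pi_\times$. We write $\h=\g_0$ and
$\m=\g_\times$.

The pair $(\g,\Lambda)$ is called \emph{admissible} if $\Lambda$ is neither zero
nor invertible on each nonzero submodule and each nonzero quotient of the module
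$\g$. This excludes degenerate cases such as linear equations. If $\g$ is simple,
every nonzero inner $\Lambda$ gives an admissible pair. \emph{We assume
admissibility throughout.} Its algebraic consequences are collected in
Appendix~\ref{appA}.

For a supercommutative algebra $\B$, put $E(\B)=(\B\otimes E)_{\bar0}$. Then
$\g(\B)$ is an ordinary Lie algebra acting on $E(\B)$, and there is an invariant
pairing $\langle\cdot,\cdot\rangle$ of $\g^\vee(\B)$ with $\g(\B)$. Its values are
even for $\g^*$ and odd for $\Pi\g^*$. We compute with such elements, so no
parity signs appear.

Let $\A$ be the superalgebra of differential polynomials in the coordinates of
$u\in\m(\A)$, with derivation $\partial=\partial_x$, and let $U=\lambda\Lambda+u$.
For example, take $\g=\mathfrak{osp}(m|2n)$ and
\begin{equation}\label{osp}
U=\begin{pmatrix}0&\rho&\eta\\-\eta^T&\lambda I_n&q\\ \rho^T&r&-\lambda I_n
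\end{pmatrix},
\end{equation}
where $q,r$ are symmetric matrices with even entries and $\rho,\eta$ are
$m\times n$ matrices with odd entries. The spectral matrix of \cite{BYRZ} is the
case $m=1$, $n=3$.

The next two statements are the usual dressing construction \cite{DS}. We include
proofs to show that they need no invariant form.

\begin{lemma}\label{dress}
Let $\B$ be a differential superalgebra and $u\in\m(\B)$. The equation
$V_x=[U,V]$ has a unique solution of the form
$V=e^{\ad S}\Lambda=\Lambda+\sum_{k\ge1}V_k\lambda^{-k}$ with
$S\in\lambda^{-1}\g(\B)[[\lambda^{-1}]]$. The $V_k$ are universal differential
polynomials in $u$ that vanish at $u=0$.
\end{lemma}

\begin{proof}
The coefficient of $\lambda^{-k}$ in $e^{-\ad S}(\partial-U)$ is
$-\Lambda S_{k+1}$ plus an expression in $u,S_1,\dots,S_k$. We can therefore
choose $S_k\in\m(\B)$ successively so that
\begin{equation}\label{diag}
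e^{-\ad S}(\partial-U)=\partial-\lambda\Lambda-h,\qquad
h=\sum_{k\ge1}h_k\lambda^{-k},\quad h_k\in\h(\B).
\end{equation}
This operator commutes with $\Lambda$, which proves existence.

Suppose $\widetilde V$ is a different solution, and let $\Delta$ be the first
nonzero coefficient of $\widetilde V-V$. The differential equation gives
$\Lambda\Delta=0$. But $\Delta$ is also the first coefficient of
$e^{-\ad S}\widetilde V-\Lambda=e^{\ad S'}\Lambda-\Lambda$ for some series $S'$.
Hence $\Delta=-\Lambda S'_j\in\m(\B)$, where $j$ is the first index with
$\Lambda S'_j\ne0$. This is a contradiction.
\end{proof}

Uniqueness has the following consequence. Let
$G\in\lambda^{-1}\g(\B)[[\lambda^{-1}]]$ have coefficients in a differential ideal
of square zero. Then
\begin{equation}\label{gauge}
w:=G_x-[U,G]\in\m(\B)\quad\Longrightarrow\quad V[u+w]=V+[G,V],
\end{equation}
because $e^{\ad G}(\partial-U)=\partial-U-w$.

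The stationary equation reads $\partial V_k=\Lambda V_{k+1}+[u,V_k]$. Its first
terms are
\[
V_1=u,\qquad V_2=\Lambda^{-1}u_x+\tfrac12\pi_0[u,\Lambda^{-1}u].
\]
Now take $B_n=(\lambda^nV)_+$, where $+$ selects the nonnegative powers of
$\lambda$. The zero-curvature equation $U_{t_n}-\partial B_n+[U,B_n]=0$ gives the
hierarchy
\begin{equation}\label{hier}
u_{t_n}=K_n=\Lambda V_{n+1},\qquad n\ge0 .
\end{equation}
The linear part of $K_n$ is $\Lambda^{1-n}\partial^nu$, and
\begin{equation}\label{K2}
K_2=\Lambda^{-1}u_{xx}-\pi_\times[u,\Lambda^{-1}u_x]
-\tfrac12\bigl[u,\pi_0[u,\Lambda^{-1}u]\bigr].
\end{equation}
For any module $E$, define on $E_\times$ the operator
\begin{equation}\label{R}
R_E=\Lambda^{-1}\bigl(\partial-\pi_\times u-u\,\partial^{-1}\pi_0u\bigr),
\end{equation}
where $u$ acts through the module structure. We write $R=R_\g$. Separating the
$\h$ and $\m$ components of the stationary equation gives
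$\pi_\times V_{k+1}=R\,\pi_\times V_k$ for $k\ge1$.

\begin{proposition}\label{comm}
The flows \eqref{hier} commute. If $\chi\ne0$ is a linear functional on $\h$
vanishing on $[\h,\h]$, then the $\int\chi(h_k)\,dx$, $k\ge1$, are linearly
independent conserved quantities.
\end{proposition}

\begin{proof}
Apply \eqref{gauge} to $G=\epsilon(B_n-\lambda^nV)$ with $\epsilon^2=0$. This
gives $V_{t_n}=[B_n,V]$, and hence
\[
\partial_{t_m}B_n-\partial_{t_n}B_m
=\bigl([B_m,\lambda^nV]-[B_n,\lambda^mV]\bigr)_+=[B_m,B_n].
\]
Thus $[\partial_{t_m},\partial_{t_n}]=[\partial_{t_m}-B_m,\partial_{t_n}-B_n]$
commutes with $\partial-U$, and so it annihilates $u$.

Write $e^{-\ad S}(\partial_{t_n}-B_n)=\partial_{t_n}-\lambda^n\Lambda-\ell$. The
$\h$ component of the zero-curvature equation becomes
$h_{t_n}-\partial\pi_0\ell+[h,\pi_0\ell]=0$, so $\chi(h)$ is a conserved density.
By \eqref{diag}, the quadratic part of $h_k$ is
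$-\frac12\pi_0[u,\Lambda^{-k}\partial^{k-1}u]$. The variation of the corresponding
functional is $-\int\chi(\pi_0[\delta u,\Lambda^{-k}\partial^{k-1}u])\,dx$. These
variations have different orders, and they are nonzero because
$\h=\pi_0[\m,\m]$ by Lemma~\ref{alg}(i).
\end{proof}

\section{The invariant operators of the hierarchy}\label{sec3}

Fix a polynomial $f=\sum f_n\lambda^n\in\C[\lambda]$ and consider the single flow
\begin{equation}\label{flow}
u_t=K=\sum f_nK_n,\qquad B=(fV)_+ .
\end{equation}
Its order is $\deg f$. Let $D$ be the corresponding derivation of $\A$, let $K'$
be the Fr\'echet derivative of $K$, and let $K'^*$ be its formal adjoint. Put
\[
L_\g=\Lambda^{-1}K'\Lambda,\qquad L_{\g^\vee}=-K'^* .
\]
Each $L_E$ acts on $E_\times$, and
\begin{equation}\label{lin}
L_E|_{u=0}=\Lambda f(\Lambda^{-1}\partial).
\end{equation}

We next specify the class of operators. Let $\R_d\subset\A((\partial^{-1}))$ be
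the span of the products
\begin{equation}\label{prod}
r_0(\partial)\,a_1\,r_1(\partial)\cdots a_d\,r_d(\partial),
\end{equation}
where the $r_j$ are complex rational functions and each $a_j$ is a coordinate of
$u$ or a derivative of one. Put $\R=\prod_{d\ge0}\R_d$, and write
$\Phi=\sum\Phi_d$ with $\Phi_d\in\R_d$. The algebra $\R$ contains all differential
and weakly nonlocal operators over $\A$, and all operators with nested
$\partial^{-1}$. A square matrix over $\R$ is invertible exactly when its part of
degree zero is invertible over $\C(\partial)$. So $\R$ also covers all ratios of
matrix differential operators whose denominator is nondegenerate at $u=0$, and
$p(R_E)$ is defined for every $p\in\C(\lambda)$. We call $\Phi$ \emph{local} if
every $\Phi_d$ is a differential operator.

An even operator $\Phi:E_\times\to F_\times$ with entries in $\R$ is
\emph{invariant} if
\begin{equation}\label{inv}
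D(\Phi)=L_F\Phi-\Phi L_E .
\end{equation}
In the terminology of \cite{FF}, there are three cases of interest.
\begin{itemize}
\item For $E=\g^\vee$ and $F=\g$, the operator $J=\Lambda\Phi$ is a \emph{Noether
operator}: $D(J)=K'J+JK'^*$.
\item For $E=\g$ and $F=\g^\vee$, the operator $\Omega=\Phi\Lambda^{-1}$ is an
\emph{inverse Noether operator}: $D(\Omega)=-K'^*\Omega-\Omega K'$.
\item For $E=F=\g$, the operator $\Lambda\Phi\Lambda^{-1}$ is a \emph{recursion
operator}.
\end{itemize}
We call $J$ and $\Omega$ even if $\g^\vee=\g^*$ and odd if $\g^\vee=\Pi\g^*$.

A \emph{Hamiltonian structure} of the flow is a skew-adjoint Noether operator
satisfying the Jacobi identity. This covers every representation
$K=J\,\delta H/\delta u$ with a Hamiltonian operator $J$, since a Hamiltonian flow
preserves its Poisson bracket \cite{Ol}. Likewise, a symplectic structure is a
closed skew-adjoint inverse Noether operator.

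\begin{theorem}\label{main}
Let $\deg f\ge2$, and let $\kappa_1,\dots,\kappa_s$ be a basis of $\Hom(E,F)$. The
invariant operators $E_\times\to F_\times$ are exactly
\begin{equation}\label{answer}
\Phi=\sum_{j=1}^s p_j(R_F)\,\kappa_j,\qquad p_j\in\C(\lambda).
\end{equation}
The $p_j$ are determined by $\Phi$, and $\Phi$ is local if and only if all $p_j$
are constant.
\end{theorem}

We shall test \eqref{inv} on exact solutions with nilpotent amplitudes. They come
from the following form of the squared-eigenfunction relation.

\begin{lemma}\label{sq}
Let $u\in\m(\B)$ solve \eqref{flow}, let $\mu$ be an even constant, and let
$\Psi\in E(\B)$ satisfy $\Psi_x=U(\mu)\Psi$ and $\Psi_t=B(\mu)\Psi$.
\begin{enumerate}
\item[(i)] Suppose $E=\g$ and the coefficients of $\Psi$ lie in a square-zero
ideal stable under $\partial_x$ and $\partial_t$. Then $u-\Lambda\Psi$ solves
\eqref{flow}, and the gauge transformation $1+\Psi/(\lambda-\mu)$ takes the Lax
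pair of $u$ to that of $u-\Lambda\Psi$.
\item[(ii)] For each $E$, the function $\psi=\pi_\times\Psi$ satisfies
$\psi_t=L_E\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $G=\Psi/(\lambda-\mu)$, expanded in $\lambda^{-1}$. Then
$G_x-[U,G]=-\Lambda\Psi$. By \eqref{gauge}, replacing $u$ with $u-\Lambda\Psi$
changes $B$ by
\[
[G,fV]_+=[G,B]_+=\frac{[\Psi,B(\lambda)-B(\mu)]}{\lambda-\mu}=G_t-[B,G].
\]
So both Lax operators are conjugated by $1+G$, and they still commute.

(ii) For $E=\g$, apply (i) to $\epsilon\Psi$, where $\epsilon$ is a new even
constant with $\epsilon^2=0$. For $E=\g^\vee$, linearize the identity
$K=B_x-[U,B]$ at $\lambda=\mu$ along an arbitrary $\m$-valued $w$. This gives
$K'w=\partial(B'w)-[U,B'w]+[B,w]$. Pairing with $\Psi$ yields
\[
\langle\Psi,K'w\rangle=\partial\langle\Psi,B'w\rangle-\langle\Psi_t,w\rangle ,
\]
which is the equation $\psi_t=-K'^*\psi$.
\end{proof}

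Choose $d\ge0$ and parity-homogeneous vectors $v\in E_\beta$ and
$y_i\in\g_{\gamma_i}$, $1\le i\le d$, with $\beta,\gamma_i\ne0$. Let
$\epsilon_0,\epsilon_1,\dots,\epsilon_d$ be supercommuting constants of square zero
with the parities of $v,y_1,\dots,y_d$. We work over the field
$\mathbb F=\C(\lambda,\mu_1,\dots,\mu_d)$, with formal exponentials. Put
\[
\theta(\nu)=\nu x+f(\nu)t,\qquad Y_i=\epsilon_ie^{\gamma_i\theta(\mu_i)}y_i,\qquad
\xi_0=\beta\lambda,\qquad \xi_i=\gamma_i\mu_i .
\]
Starting from $u^{(0)}=0$ and $T^{(0)}=1$, define
\[
Z_i=T^{(i-1)}(\mu_i)\cdot Y_i,\qquad u^{(i)}=u^{(i-1)}-\Lambda Z_i,\qquad
T^{(i)}(\nu)=\Bigl(1+\frac{Z_i}{\nu-\mu_i}\Bigr)T^{(i-1)}(\nu),
\]
where the first formula uses the adjoint action. Each $Z_i$ is a multiple of
$\epsilon_i$. By Lemma~\ref{sq}(i) and induction, $u^{(i)}$ solves \eqref{flow}.
Moreover, $T^{(i)}(\nu)$ takes solutions of the Lax pair of $0$ to solutions of
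the Lax pair of $u^{(i)}$, in every module.

From now on $u=u^{(d)}$ and $T=T^{(d)}$. For $d=2$ we have
\begin{align}
u&=-\Lambda\Bigl(Y_1+Y_2+\frac{[Y_1,Y_2]}{\mu_2-\mu_1}\Bigr),\label{u2}\\
T(\nu)&=1+\frac{Y_1}{\nu-\mu_1}+\frac{Y_2}{\nu-\mu_2}
+\frac{Y_2Y_1}{(\nu-\mu_1)(\mu_1-\mu_2)}
+\frac{Y_1Y_2}{(\nu-\mu_2)(\mu_2-\mu_1)} .\label{T2}
\end{align}
For $w\in\C(\lambda)\otimes F_\alpha$ with the parity of $v$, and
$\nu\in\C^\times\lambda$, put
\[
\psi_F(\nu;w)=\pi_\times T(\nu)\,\epsilon_0e^{\alpha\theta(\nu)}w .
\]
By Lemma~\ref{sq}(ii), this solves $\psi_t=L_F\psi$. We call the functions
$\psi_E(\lambda;v)$ \emph{test waves}.

Let $\M_F$ be the space of even expressions
\begin{equation}\label{M}
\sum_{I\subset\{1,\dots,d\}}\epsilon_0\epsilon_I
\exp\Bigl(\beta\theta(\lambda)+\sum_{i\in I}\gamma_i\theta(\mu_i)\Bigr)w_I,
\qquad w_I\in\mathbb F\otimes F_\times ,
\end{equation}
where $\epsilon_I=\prod_{i\in I}\epsilon_i$. The test wave lies in $\M_E$.

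On the $I$th term, $\partial$ acts by $\xi_0+\sum_{i\in I}\xi_i$, which is
transcendental over $\C$. Hence every product \eqref{prod} acts on such
expressions. Expanding the result at $\lambda=\infty$ gives the usual action of a
pseudodifferential operator, so it does not depend on how the operator is written
as a sum of products. Products with more than $d$ factors $a_j$ act by zero. Thus
operators over $\R$ map $\M_E$ to $\M_F$, compatibly with composition, and
$[\partial_t,\Phi]=D(\Phi)$.

\begin{lemma}\label{test}
\begin{enumerate}
\item[(i)] An operator over $\R$ that annihilates all test waves is zero.
\item[(ii)] $\Phi$ is invariant if and only if it maps every test wave to a
solution of $\psi_t=L_F\psi$.
\item[(iii)] If $\deg f\ge2$, a solution of $\psi_t=L_F\psi$ of the form \eqref{M}
with $w_\emptyset=0$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\Phi_d$ be the lowest nonzero component of $\Phi$, and use test waves
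with this $d$. Then $\Phi\psi_E(\lambda;v)$ is obtained by substituting
$u=-\sum\gamma_iY_i$ in $\Phi_d$ and applying the result to
$\epsilon_0e^{\beta\theta(\lambda)}v$. This is the polarization of the symbol of
$\Phi_d$ at independent variables $\xi_0,\dots,\xi_d$. It is nonzero for some
choice of $v,y_1,\dots,y_d$.

(ii) For a test wave $\psi$ we have
$(\partial_t-L_F)\Phi\psi=(D(\Phi)-L_F\Phi+\Phi L_E)\psi$. Now apply (i).

(iii) Let $I\ne\emptyset$ be minimal with $w_I\ne0$. By \eqref{lin}, the component
of $w_I$ in $F_\alpha$ is annihilated by
\[
\beta f(\lambda)+\sum_{i\in I}\gamma_if(\mu_i)
-\alpha f\Bigl(\frac{\beta\lambda+\sum_{i\in I}\gamma_i\mu_i}{\alpha}\Bigr).
\]
If $n=\deg f\ge2$, this polynomial contains $\lambda^{n-1}\mu_i$, $i\in I$, with a
nonzero coefficient. Hence $w_I=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: the operators \eqref{answer} are invariant.}
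Let $\Psi=T(\lambda)\epsilon_0e^{\beta\theta(\lambda)}v$ and $\psi=\pi_\times\Psi$.
The equation $\Psi_x=U\Psi$ splits into
\[
\partial\pi_0\Psi=\pi_0u\psi,\qquad
\partial\psi=\lambda\Lambda\psi+\pi_\times u\psi+u\pi_0\Psi .
\]
Therefore $R_E\psi=\lambda\psi$. A homomorphism $\kappa$ commutes with $T$, so
\[
p(R_F)\kappa\,\psi_E(\lambda;v)=p(\lambda)\,\psi_F(\lambda;\kappa v).
\]
Lemma~\ref{test}(ii) gives invariance. This step is valid for every $f$.

\medskip
\emph{Step 2: the action of an invariant operator on test waves.}
Let $\Phi$ be invariant. For $\zeta\in\C^\times$, define
$\phi_\zeta(\lambda):E_\times\to F_\times$ as follows. If $v\in E_\beta$, then
$\phi_\zeta(\lambda)v$ is the component of $\Phi_0(\beta\lambda)v$ in
$F_{\beta/\zeta}$. Only finitely many $\phi_\zeta$ are nonzero.

The degree-zero part of \eqref{inv} shows that $\phi_\zeta\ne0$ implies
$f(\zeta\lambda)=\zeta f(\lambda)$. In that case
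$(\beta/\zeta)\theta(\zeta\lambda)=\beta\theta(\lambda)$. Hence both sides of
\begin{equation}\label{key}
\Phi\,\psi_E(\lambda;v)=\sum_\zeta\psi_F\bigl(\zeta\lambda;\phi_\zeta(\lambda)v\bigr)
\end{equation}
are solutions in $\M_F$ with the same term for $I=\emptyset$. By
Lemma~\ref{test}(iii), equality \eqref{key} holds. In particular, by
Lemma~\ref{test}(i), an invariant operator with $\Phi_0=0$ is zero.

In the next two steps we fix $\zeta$ and compare residues of \eqref{key} in the
variable $\mu_1$ at $\mu_1=\zeta\lambda$. We omit the common exponential and the
constants $\epsilon_i$. Since $\Phi_0$ is even, the terms we compare carry the same
parity sign.

\medskip
\emph{Step 3: the first residue.}
Take $d=1$. The coefficient of $\epsilon_0\epsilon_1$ in \eqref{key} is
\[
\frac{\Phi_0(\xi_0+\xi_1)\pi_\times y_1v}{\lambda-\mu_1}+Q
=\sum_{\zeta'}\frac{\pi_\times y_1\phi_{\zeta'}(\lambda)v}{\zeta'\lambda-\mu_1}.
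\]
Here $Q$ comes from $\Phi_1$. It is a sum of constant vectors multiplied by
$r_0(\xi_0+\xi_1)\,\xi_1^k\,r_1(\xi_0)$.

Suppose $\beta+\zeta\gamma_1\ne0$. At $\mu_1=\zeta\lambda$ the quantity
$\xi_0+\xi_1$ is a nonzero multiple of $\lambda$, so $Q$ and
$\Phi_0(\xi_0+\xi_1)$ are regular there. Take residues, and then the component in
$F_{\gamma_1+\beta/\zeta}$. We obtain
\begin{equation}\label{c1}
\pi_\times y_1\,\phi_\zeta(\lambda)v
=\delta_{\zeta,1}\,\phi_1(\lambda)\,\pi_\times y_1v .
\end{equation}
If $\beta+\zeta\gamma_1=0$, both sides of \eqref{c1} vanish. So \eqref{c1} always
holds.

\medskip
\emph{Step 4: the second residue.}
Take $d=2$, suppose $\beta+\zeta\gamma_1=0$, and consider the coefficient of
$\epsilon_0\epsilon_1\epsilon_2$. In terms of the local parameter
$\tau=\gamma_1(\mu_1-\zeta\lambda)$,
\[
\xi_0+\xi_1=\tau,\qquad \xi_0+\xi_1+\xi_2=\tau+\gamma_2\mu_2 .
\]
Every function $r(\xi_0+\xi_1+\xi_2)$ is therefore regular at $\tau=0$, with Taylor
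coefficients in $\C(\mu_2)$. By \eqref{T2}, the right-hand side of \eqref{key} and
the $\Phi_0$ term on its left-hand side have the residues
\[
-\frac{y_2y_1\phi_\zeta(\lambda)v}{\zeta\lambda-\mu_2}
\qquad\text{and}\qquad
-\delta_{\zeta,1}\frac{\Phi_0(\gamma_2\mu_2)\,y_2y_1v}{\lambda-\mu_2},
\]
respectively.

By \eqref{prod}, \eqref{u2} and \eqref{T2}, every other term is a constant vector
multiplied by a polynomial in $\xi_1,\xi_2$, a function of $\lambda$, a function
$r(\xi_0+\xi_1+\xi_2)$, and one of the five factors
\[
\frac1{\mu_2-\mu_1},\qquad
\frac{\tilde r(\xi_0+\xi_2)}{\lambda-\mu_2},\qquad
\frac{\tilde r(\xi_0+\xi_1)}{\lambda-\mu_1},\qquad
\tilde r(\xi_0+\xi_2),\qquad
\tilde r(\xi_0+\xi_1).
\]
The first three come from $\Phi_1$, and the last two from $\Phi_2$. The first,
second and fourth are regular at $\tau=0$. The third and fifth have Laurent
coefficients in $\C(\lambda)$. So the total residue of these terms is a finite sum
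$\sum a_k(\lambda)b_k(\mu_2)$, with rational functions of one variable. Taking the
component in $F_{\gamma_2}$, we find
\begin{equation}\label{sep}
\frac{y_2y_1\phi_\zeta(\lambda)v-\delta_{\zeta,1}\,\phi_1(\mu_2)\,y_2y_1v}
{\zeta\lambda-\mu_2}\in\C(\lambda)\otimes\C(\mu_2)\otimes F_{\gamma_2}.
\end{equation}
No element of this tensor product has a pole along $\mu_2=\zeta\lambda$. The
numerator must therefore vanish there:
\begin{equation}\label{c2}
y_2\pi_0y_1\,\phi_\zeta(\lambda)v=\delta_{\zeta,1}\,\phi_1(\lambda)\,y_2\pi_0y_1v .
\end{equation}
If $\beta+\zeta\gamma_1\ne0$, both sides of \eqref{c2} vanish. So \eqref{c2} always
holds.

Now suppose that $\Phi$ is local and $\zeta=1$. We may take $r$ and $\tilde r$ to be
polynomials, so the fifth factor is regular. The third factor does not occur,
because it arises from applying $\Phi_1$ to $\pi_\times y_1v=0$. The expression
\eqref{sep} is then zero. Hence, for local $\Phi$,
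\begin{equation}\label{c3}
y_2\pi_0y_1\,\phi_1(\lambda)v=\phi_1(\mu_2)\,y_2\pi_0y_1v .
\end{equation}

\medskip
\emph{Step 5: conclusion.}
Give $\lambda$ a complex value outside the finite set of poles. For $\zeta\ne1$,
equations \eqref{c1}, \eqref{c2} and Lemma~\ref{alg}(ii) give $\phi_\zeta=0$. For
$\zeta=1$, the same equations and Lemma~\ref{alg}(iii) show that $\phi_1(\lambda)$
is the restriction of a unique element of $\Hom(E,F)$. Thus
$\phi_1(\lambda)=\sum p_j(\lambda)\kappa_j$ with unique rational functions $p_j$.

The invariant operator $\Phi-\sum p_j(R_F)\kappa_j$ has no part of degree zero, so it
vanishes by Step 2. This proves \eqref{answer}.

If $\Phi$ is local, \eqref{c2} and \eqref{c3} give
$y_2\pi_0y_1(\phi_1(\lambda)-\phi_1(\mu_2))=0$ on $E_\times$. By
Lemma~\ref{alg}(iv), $\phi_1$ is constant. Conversely, constant $p_j$ give a local
operator.
\end{proof}

\section{The super-Hamiltonian structures of the hierarchy}\label{sec4}

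By Theorem~\ref{main}, the local Noether operators of a flow of order at least two
are the constant matrices $\Lambda\kappa$ with $\kappa\in\Hom(\g^\vee,\g)$. Such a
matrix is skew-adjoint exactly when $\kappa$ is supersymmetric, and a constant
skew-adjoint operator satisfies the Jacobi identity. Hence \emph{the local
Hamiltonian structures correspond bijectively to the invariant supersymmetric
bilinear forms on $\g^*$}. Here and below, invariance is with respect to both
$\g$ and $\Lambda$.

In the next theorem, (a)$\Rightarrow$(b) is the conclusion usually drawn from the
supertrace identity \cite{MHQ,Zh}. The implication (c)$\Rightarrow$(a) is its
converse.

\begin{theorem}\label{conv}
For a fixed parity, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\g$ has a nondegenerate invariant bilinear form of this parity.
\item[(b)] There are a constant invertible Hamiltonian operator $J$ of this parity
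and local functionals $H_n$ in involution such that $K_n=J\,\delta H_n/\delta u$
for all $n\ge0$.
\item[(c)] Some flow of order at least two has a Noether operator of this parity
that is invertible over $\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). The form is supersymmetric. Indeed, $\g=[\g,\g]$ by
Lemma~\ref{alg}(i), and on $\g(\B)$ invariance gives
\[
([a,b],c)=-(a,[c,b])=([c,a],b)=(c,[a,b]).
\]
Use the form to identify $\g^\vee$ with $\g$. Then $J=\Lambda$ is constant and
skew-adjoint. By Step 1 above, it is a Noether operator of every $K_n$.

Write $K_n=\Lambda P_n$ with $P_n=\pi_\times V_{n+1}$. The Noether condition becomes
$\Lambda(P_n'-P_n'^*)\Lambda=0$, so $P_n'$ is self-adjoint. Put
\[
H_n=\int\!\!\int_0^1\bigl(P_n[su],u\bigr)\,ds\,dx .
\]
Self-adjointness gives
$\delta H_n=\int\!\int_0^1\frac{d}{ds}(sP_n[su],\delta u)\,ds\,dx
=\int(P_n,\delta u)\,dx$.
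By Proposition~\ref{comm}, the bracket $\{H_m,H_n\}$ generates the zero flow. It is
therefore constant, and it vanishes at $u=0$.

(b)$\Rightarrow$(c) is immediate.

(c)$\Rightarrow$(a). Write the operator as $\Lambda\sum p_j(R)\kappa_j$. Its part of
degree zero is invertible. So, for a generic complex $\lambda$, the homomorphism
$\kappa=\sum p_j(\lambda)\kappa_j$ is injective on $\g^\vee_\times$. Then $\Lambda$
is zero on the submodule $\ker\kappa$, and admissibility gives $\ker\kappa=0$. Thus
$\kappa:\g^\vee\to\g$ is an isomorphism, and its inverse is the required form.
\end{proof}

If $\g$ is simple, every nonzero homomorphism between our modules is an
isomorphism, and $\dim\Hom(E,F)\le1$ by Schur's lemma. Combining
Theorems~\ref{main} and \ref{conv} with Appendix~\ref{appB} gives the following
result, which covers all of Kac's list \cite{Kac}.

\begin{corollary}\label{simple}
Let $\g$ be simple, let $\Lambda\ne0$ be inner, and consider any flow of order at
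least two.
\begin{enumerate}
\item[(i)] The recursion operators are $\Lambda p(R)\Lambda^{-1}$ with
$p\in\C(\lambda)$.
\item[(ii)] Let $\g$ be a Lie algebra, a basic classical superalgebra,
$\mathfrak{psq}(n)$ or $H(n)$. Then the flow has exactly one local Hamiltonian
structure $J=\Lambda\kappa$, up to a scalar. It is odd for $\mathfrak{psq}(n)$ and
for $H(n)$ with $n$ odd, and even otherwise. Every Noether operator has the same
parity and equals $\Lambda p(R)\kappa$ for some $p\in\C(\lambda)$.
\item[(iii)] Let $\g$ be $\mathfrak{spe}(n)$, $W(n)$ or $S(n)$ with $n\ge3$, or
$\widetilde S(n)$ with even $n\ge4$. Then the flow has no nonzero Noether or inverse
Noether operator over $\R$, of either parity. In particular, it has no Hamiltonian
or symplectic structure over $\R$, not even a degenerate one.
\end{enumerate}
Statements (i) and (iii) also hold for an admissible outer $\Lambda$.
\end{corollary}

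For the spectral matrix \eqref{osp}, statement (ii) shows that the constant operator
given by the supertrace is the only local Hamiltonian structure, for all $m$ and
$n$. For $\mathfrak{osp}(1|6)$ this is the operator $J_1$ of \cite{BYRZ}.

As an example of (iii), take $\g=W(n)$ with the Euler vector field as $\Lambda$. Then
$\h=\mathfrak{gl}(n)$, and Proposition~\ref{comm} applies with $\chi$ equal to the
trace. This hierarchy has a Lax pair, a recursion operator, and infinitely many
local symmetries and conservation laws, but it is not Hamiltonian.

A shorter example comes from $\g=\mathfrak{spe}(n)$, $n\ge3$, with
$\Lambda=\ad\operatorname{diag}(I_n,-I_n)$. Equation \eqref{K2} becomes
\[
q_t=\tfrac12q_{xx}-qrq,\qquad r_t=-\tfrac12r_{xx}+rqr,\qquad q^T=q,\quad r^T=-r,
\]
where $q$ and $r$ are $n\times n$ matrices with odd entries. By (iii), this reduction
of the matrix AKNS system has no Hamiltonian structure over $\R$.

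\section{The non-isospectral hierarchy in $(1+1)$ and $(2+1)$ dimensions}\label{sec5}

In this section $u$ is a Schwartz function of $x$ with coefficients in an arbitrary
finite-dimensional Grassmann algebra, and $\partial^{-1}=\int_{-\infty}^x$. Then $R$
preserves Schwartz functions, and $K_n=\Lambda R^nu$.

Following \cite{BYRZ}, replace the stationary equation by
\[
V_x=\sum_{i\ge1}z_i(t)\lambda^{-i}\Lambda+[U,V].
\]
Then $\pi_0V_i$ acquires the term $z_ix\Lambda$, and the recurrence becomes
$\pi_\times V_{i+1}=R\,\pi_\times V_i+z_ixu$. The resulting flows have the form
\begin{equation}\label{non}
u_t=X=\Lambda\bigl(f(R)u+z(R)(xu)\bigr),\qquad\lambda_t=z(\lambda),
\end{equation}
with $f=\lambda^n$ and $z=\sum_{i=1}^nz_i\lambda^{n-i}$. We allow arbitrary
polynomials $f$ and $z$ whose coefficients are smooth functions of $t$ on an
interval.

Consider an operator $J=\sum_{j=0}^Nx^jJ_j(t)$ from $\g^\vee_\times$ to $\m$. Here
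each $J_j(t)$ is a finite combination of differential operators over $\A$, with
smooth functions of $t$ as coefficients. We study the equation
\begin{equation}\label{lie}
\sigma\,\partial_tJ+\mathcal L_XJ=0,\qquad \mathcal L_XJ=J'[X]-X'J-JX'^*,
\end{equation}
as an identity on Schwartz test functions. For $\sigma=1$ it says that the evolution
preserves $J$. For $\sigma=0$ it is the condition satisfied when $X$ is Hamiltonian
with respect to $J(t)$ at each fixed time.

\begin{theorem}\label{noniso}
\begin{enumerate}
\item[(i)] If $\deg z\ge2$ throughout the interval, then the only solution of
\eqref{lie} is $J=0$, both for $\sigma=0$ and for $\sigma=1$.
\item[(ii)] If $z=a(t)\lambda+b(t)$ and $\kappa\in\Hom(\g^\vee,\g)$, then
$\mathcal L_X(\Lambda\kappa)=-a\Lambda\kappa$. Hence the evolution preserves
$e^{\int a\,dt}\Lambda\kappa$. It preserves $\Lambda\kappa\ne0$ itself only when
$a=0$.
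\end{enumerate}
\end{theorem}

\begin{proof}
(i) The operator $R$ is equivariant under translations in $x$. Conjugating
\eqref{lie} by the translation $u(x)\mapsto u(x+c)$ therefore replaces $J$ and $X$ by
\[
\sum_j(x-c)^jJ_j\qquad\text{and}\qquad X-cK_z,
\]
where $K_z=\Lambda z(R)u$ is the isospectral flow \eqref{flow} belonging to the
polynomial $z$. The new identity is polynomial in $c$, and its coefficient of
$c^{N+1}$ gives $\mathcal L_{K_z}J_N=0$. This is an identity of differential
operators valid for all potentials, so it holds over $\A$. Since $\deg z\ge2$,
Theorem~\ref{main} gives $J_N(t)=\Lambda\kappa(t)$ with
$\kappa(t)\in\Hom(\g^\vee,\g)$.

Now set $u=0$ in \eqref{lie}. The term $J'[X]$ vanishes. For $\alpha\ne0$, the
operator $-X'^*$ on $\g^\vee_\alpha$ and the operator $X'$ on $\g_\alpha$ become,
respectively,
\[
M=\alpha f(\partial/\alpha)+\alpha x\,z(\partial/\alpha)
\qquad\text{and}\qquad M+z_\lambda(\partial/\alpha).
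\]
So the block $P:\g^\vee_\alpha\to\g_\alpha$ of $J|_{u=0}$ satisfies
\[
\sigma P_t=[M,P]+z_\lambda(\partial/\alpha)P .
\]
Write all powers of $x$ on the left. Then $P=x^NC+(\text{lower powers of }x)$, where
$C=\alpha\kappa(t)|_{\g^\vee_\alpha}$ does not contain $\partial$. The coefficient of
$x^N$ gives
\[
\sigma C_t=(N+1)\,z_\lambda(\partial/\alpha)\,C .
\]
The operator $z_\lambda(\partial/\alpha)$ has positive order, so $C=0$. This holds
for every $\alpha\ne0$, and thus $J_N=0$. Descending induction on $N$ gives $J=0$.

(ii) Since $[u,u]=0$, we have $\Lambda R(xu)=(xu)_x$. Hence
$X=\Lambda f(R)u+a(xu)_x+bx\Lambda u$. The first term preserves $\Lambda\kappa$ by
Step 1 of the proof of Theorem~\ref{main}. The last term preserves it because
$\kappa$ commutes with $\Lambda$. For $(xu)_x$, the Lie derivative is
$-(x\partial+1)\Lambda\kappa+\Lambda\kappa\,x\partial=-\Lambda\kappa$.
\end{proof}

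Part (ii) agrees with the results on spectral translation and dilation in \cite{Zh}.
Part (i) excludes all local operators, rather than one given operator.

Apply the theorem to the $n$th flow of \cite{BYRZ}, with the usual sign rule for odd
variables. If $z_1=\dots=z_{n-1}=0$, the flow is Hamiltonian for $J_1$, with
Hamiltonian $H_n+\frac12z_n\int x(u,u)\,dx$. Otherwise it is not Hamiltonian for
$J_1$. On an interval where one of $z_1,\dots,z_{n-2}$ is nonzero, no other local
operator of the above kind can replace $J_1$.

Finally, the $(2+1)$-dimensional problem of \cite{BYRZ} is
\[
\phi_y-\phi_x=U\phi,\qquad\phi_t-\phi_x=B\phi .
\]
In the coordinates $(\tilde x,\tilde t,s)=(y,\,t,\,x+y+t)$ we have
$\partial_y-\partial_x=\partial_{\tilde x}$ and
$\partial_t-\partial_x=\partial_{\tilde t}$. The problem is therefore \eqref{lax}
with $s$ as a parameter, and all the results above apply on each plane
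$s=\text{const}$.

\section{Concluding Remarks}

For an admissible pair, one flow of order at least two determines the homomorphisms
between the adjoint and coadjoint modules, and these determine its invariant
operators. The invariant form in the supertrace identity is therefore a necessary
part of the Hamiltonian theory. Every finite-dimensional simple complex Lie
superalgebra gives Lax-integrable hierarchies, and four families give hierarchies
with no Hamiltonian structure over $\R$.

The results have three limits. First, $\R$ does not contain operators whose
coefficients are singular at $u=0$ or involve nonlocal variables. Second, for
nonconstant $p$ we have proved that $\Lambda p(R)\kappa$ is a Noether operator, but
we have not examined its Jacobi identity. None of the existence, uniqueness or
nonexistence statements for Hamiltonian structures depends on it. Third,
Theorem~\ref{noniso} concerns local operators only.

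\appendix
\section{Homomorphisms of modules}\label{appA}

Admissibility is preserved by duality and by reversal of parity. So $\Lambda$ is
neither zero nor invertible on any nonzero submodule or quotient of $\g$, $\g^*$ or
$\Pi\g^*$. Let $E$ and $F$ be among these modules, and let $y,y'$ range over $\m$.

\begin{lemma}\label{alg}
\begin{enumerate}
\item[(i)] $\m$ generates $\g$, and $\g=[\g,\g]$. We have $E_0=\pi_0(\m E_\times)$,
and no nonzero vector of $F$ is annihilated by $\m$.
\item[(ii)] If $w\in F_\times$ satisfies $\pi_\times yw=0$ and $y'\pi_0yw=0$ for all
$y,y'$, then $w=0$.
\item[(iii)] An even linear map $\phi:E_\times\to F_\times$ commuting with $\Lambda$,
with all $\pi_\times y$ and with all $y'\pi_0y$ extends uniquely to an element of
$\Hom(E,F)$.
\item[(iv)] If $\kappa\in\Hom(E,F)$ and $y'\pi_0y\kappa=0$ on $E_\times$ for all
$y,y'$, then $\kappa=0$.
\end{enumerate}
\end{lemma}

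\begin{proof}
(i) The subalgebra generated by $\m$ is stable under $\m$, $\h$ and $\Lambda$. Since
$\Lambda$ is zero on the quotient, this subalgebra is $\g$. Next,
$\m E_0\subset E_\times$, so $E_\times+\pi_0(\m E_\times)$ is stable under $\m$ and
$\Lambda$. It is thus a submodule, and it equals $E$ for the same reason.

Admissibility also excludes one-dimensional submodules and quotients. A nonzero
$\g/[\g,\g]$ would have such a quotient. If the space of vectors annihilated by $\m$
were nonzero, it would contain such a submodule.

(ii) By (i), $\pi_0yw=0$ for all $y$. Hence $\m w=0$, and so $w=0$.

(iii) By (i), an extension must be given on $E_0$ by
\[
\phi\Bigl(\sum\pi_0y_iv_i\Bigr)=\sum\pi_0y_i\phi v_i,\qquad v_i\in E_\times .
\]
Suppose $\sum\pi_0y_iv_i=0$. Applying $y'$ to the right-hand side gives
$\phi(y'\sum\pi_0y_iv_i)=0$, so the right-hand side vanishes by (i). The extension
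is therefore well defined. It commutes with $\Lambda$ and $\m$ by construction, and
hence with $\g$.

(iv) By (i), $\kappa(E_0)=\pi_0(\m\,\kappa E_\times)=0$. Then $\Lambda$ is invertible
on the submodule $\kappa(E)$, so $\kappa(E)=0$.
\end{proof}

\section{Invariant forms on the simple Lie superalgebras}\label{appB}

The facts in this appendix are classical; see \cite{Kac,BKLS}. A finite-dimensional
simple complex Lie superalgebra is a simple Lie algebra, a basic classical
superalgebra, or a member of one of the families $\mathfrak{psq}(n)$, $H(n)$,
$\mathfrak{spe}(n)$, $W(n)$, $S(n)$, $\widetilde S(n)$. We may assume $n\ge3$ in these
families, since $W(2)$ and $\widetilde S(2)$ are basic classical.

Simple Lie algebras and basic classical superalgebras have an even nondegenerate
invariant form. The odd trace of a product gives an odd one on $\mathfrak{psq}(n)$.
The Berezin integral of a product of generating functions gives one of the parity of
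$n$ on $H(n)$.

Forms of both parities cannot coexist. They would give an odd bijection $c$ with
$c[a,b]=[ca,b]=(-1)^{|a|}[a,cb]$. Computing $c^2[a,b]$ in the two possible orders
then gives $[ca,cb]=0$, so $\g$ would be abelian.

For the remaining four families, restrict the adjoint module to $\mathfrak{sl}(n)$.
Let $\omega_1,\dots,\omega_{n-1}$ be the fundamental weights, and put $\omega_0=0$.
The highest weights of the irreducible constituents are as follows, with
$0\le k\le n-1$:
\[
\begin{array}{ll}
\mathfrak{spe}(n):&2\omega_1,\quad\omega_1+\omega_{n-1},\quad\omega_{n-2};\\[2pt]
S(n),\ \widetilde S(n):&\omega_k+\omega_{n-1};\\[2pt]
W(n):&\omega_k+\omega_{n-1},\quad\omega_k .
\end{array}
\]
For $n\ge3$, exactly one of the dual weights $2\omega_1$ and $2\omega_{n-1}$ occurs in
each list. So $\g$ is isomorphic to neither $\g^*$ nor $\Pi\g^*$. By simplicity,
$\Hom(\g^\vee,\g)=\Hom(\g,\g^\vee)=0$.

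\end{document}
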